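\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fixed}{\textsc{Fixed Transposition}}
\newcommand{\Param}{\textsc{Parametrized Transposition}}
\newcommand{\defproblem}[3]{%
  \begin{center}\fbox{\begin{minipage}{.93\textwidth}
  #1\par\smallskip
  \begin{tabular}{@{}p{1.7cm}p{.84\textwidth}@{}}
  \emph{Given:} & #2\\
  \emph{Goal:} & #3
  \end{tabular}
  \end{minipage}}\end{center}}

\title{The Transposition Principle Fails for Simultaneous Time and Space Under Read-Only Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

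\begin{document}
\maketitle

\begin{abstract}
The transposition principle turns an algorithm for a matrix--vector product $Ay$ into an equally fast algorithm for $A\tr z$.
In 2000, Kaltofen asked whether space can be preserved along with time.
This is possible for linear programs that may destroy their input, but the question has remained open for read-only inputs.
We answer it negatively over every field.
First, we give fixed matrices with $m$ rows for which $Ay$ takes $O(m)$ time and one auxiliary register, whereas $A\tr z$ takes $\Omega(m\log m/\log\log m)$ time even with $m^{1-\varepsilon}$ auxiliary registers.
Second, we determine the cost of transposition when the matrix is specified by input parameters.
If the space may grow by a factor $c$ with $\log^2T\le c\le T^{1/300}$, then a running time of $T$ becomes $\Theta(T\log T/\log c)$ in the worst case.
Both lower bounds are unconditional. They allow nonlinear operations, divisions, and the use of the output as scratch space.
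\end{abstract}

\section{Introduction}

Many fast algorithms in computer algebra are obtained by running another algorithm backwards.
If a linear map $y\mapsto Ay$ is computed by additions and multiplications by constants, then reversing the flow of data yields an algorithm for $z\mapsto A\tr z$ with essentially the same number of operations~\cite{KKB88}.
This is the \emph{transposition principle}, also known as \emph{Tellegen's principle}.
It underlies fast methods for minimal polynomials~\cite{Shoup99}, middle products~\cite{HQZ04}, multipoint evaluation~\cite{BLS03}, and the composition of power series~\cite{KL24}, and it can be applied mechanically~\cite{DS10}.

Fast algorithms tend to need more memory than naive ones, and a growing body of work aims at saving time and space together; see the habilitation of Grenet~\cite{Grenet25} for an overview.
A transposition principle respecting both resources would be a general tool for this purpose.
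Kaltofen asked for one in his list of challenges in symbolic computation~\cite[Open Problem~6]{Kaltofen00}.
Below, the input is read-only, and \emph{auxiliary space} counts the registers used in addition to the input and the output.
In the most basic form of the problem, the matrix is built into the algorithm.

\defproblem{\Fixed}
{A linear program computing $Ay$ for a fixed matrix $A$ in time $T$ and auxiliary space $S$.}
{Compute $A\tr z$ in time $O(T)$ and auxiliary space $O(S)$.}

The closest earlier result is due to Bostan, Lecerf, and Schost~\cite{BLS03}, who preserved both time and space for linear programs.
Their transposed programs, however, overwrite the input.
This is an obstacle for recursive algorithms, which use their operands again.
Giorgi, Grenet, and Roche~\cite[Sections~2 and~3]{GGR19} therefore work with read-only inputs and read/write outputs, and they point out that the problem is open when the inputs are read-only.

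In most applications the matrix is itself part of the input.
It is described by a list $\theta$ of parameters, such as the nodes of a Vandermonde matrix, and the algorithm may compute arbitrarily with them.
We call a matrix $A(\theta)$ whose entries are polynomials in $\theta$ a \emph{parametrized matrix}.

\defproblem{\Param}
{A program computing $A(\theta)y$ from $\theta$ and $y$ in time $T$ and auxiliary space $S$.}
{Compute $A(\theta)\tr z$ from $\theta$ and $z$ in time $O(T)$ and auxiliary space $O(S)$.}

This version is of interest even if both vectors fit into the auxiliary space, in which case their access permissions are immaterial.
The difficulty is that the program derives its coefficients from $\theta$ in one order, while the reversed program needs them in the opposite order.
Storing them costs space and recomputing them costs time.
Checkpointing~\cite{Bennett89,Griewank92} interpolates between these options.
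To show that some loss is necessary, one must also exclude algorithms that bear no resemblance to the given one.
Classical time--space tradeoffs for matrix--vector products~\cite{Abrahamson91} do not help here, since they give nothing once the whole output fits into the working memory.

\paragraph*{Our Results.}
We show that neither goal can be met in general.
For \Fixed, we give matrices with $T=O(m)$ and $S=1$ whose transposes require time $\Omega(m\log m/\log\log m)$ in auxiliary space $m^{1-\varepsilon}$ (Theorem~\ref{thm:fixed}).
These matrices have many more rows than columns, and the fast algorithm reads from its own output.
For \Param, we give explicit counterexamples that need neither feature (Theorem~\ref{thm:param}).
The matrix can be square, the given program never reads its output, and the transposed program may keep both vectors in memory.
This lower bound matches checkpointing whenever the space may grow by a factor between $\log^2T$ and $T^{1/300}$ (Corollary~\ref{cor:tight}).
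In particular, keeping the time at $O(T)$ can force the space up by a factor $T^{\Omega(1)}$.

Our proofs use several established ideas.
Grouping inputs by the time segments in which they are read is standard for branching programs~\cite{AM88,BRS93}.
The counting in Theorem~\ref{thm:fixed} is in the spirit of Siegel's lower bound for hash functions~\cite{Siegel04}.
For Theorem~\ref{thm:param}, we pass to inputs that are read in a regular pattern, as Anderson et al.~\cite{AFSSV18} do for algebraic branching programs, and we measure information by derivatives, following Abelson~\cite{Abelson80} and Nisan and Wigderson~\cite{NW97}.

\section{Preliminaries and Basic Tools}\label{sec:prelim}

This section fixes the model and proves three propositions for later use.

\paragraph*{Notation.}
We write $[k]=\{1,\dots,k\}$ and $\ip{a}{c}=\sum_e a_ec_e$. Logarithms are binary.
Throughout, $\F$ is an arbitrary field.
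Given an integer $H$, a \emph{block of height $h$} is an interval of the form $\{j2^h,\dots,(j+1)2^h-1\}$ contained in $\{0,\dots,2^H-1\}$, where $0\le h\le H$.
Any two blocks are nested or disjoint.

\paragraph*{Programs.}
The inputs of a program are indeterminates, and $\LL$ denotes the field of rational functions in them over $\F$.
A \emph{program} is a sequence of instructions acting on registers that hold elements of $\LL$ and are initially zero.
An instruction assigns to one register an input (we call this a \emph{read}), a constant from $\F$, the content of a register, or the sum, difference, product, or quotient of two registers.
Divisors must be nonzero in $\LL$.
At the end, designated \emph{output registers} hold the result.
They may be used freely before then.
The \emph{time} is the number of instructions, the \emph{space} is the number of registers, and the \emph{auxiliary space} is the number of registers that are not output registers.
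A program is \emph{linear} if it only forms linear combinations with constant coefficients.
We write $\rho_t$ for the vector of register contents immediately before instruction~$t$.

Over an infinite field, lower bounds in this model also apply to algorithms with branching and indirect addressing, such as those for the algebraic RAM of~\cite{GGR19}.
Indeed, one of the finitely many computation paths is taken on a Zariski-dense set of inputs, and the instructions along that path form a correct program.
Over a finite field, we require correctness as an identity in $\LL$, as is usual in algebraic complexity.
For linear programs this is the same as correctness on all inputs.

\paragraph*{Zero Patterns.}
The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there.
R\'onyai, Babai, and Ganapathy~\cite{RBG01} proved that, over any field, $N$ polynomials of degree at most $\Delta$ in $\nu$ variables have at most
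\begin{equation}\label{eq:rbg}
\binom{N\Delta+\nu}{\nu}\le (N\Delta+1)^{\nu}
\end{equation}
zero patterns.

\paragraph*{Derivatives.}
A \emph{direction} $v$ assigns an element $v(\xi)\in\LL$ to every input $\xi$.
The \emph{support} of an $\LL$-vector space of directions is the set of inputs on which at least one of its members is nonzero.
For $f\in\LL$, let
\[
Df[v_1,\dots,v_p]=\sum_{\xi_1,\dots,\xi_p}\frac{\partial^pf}{\partial\xi_1\cdots\partial\xi_p}\,v_1(\xi_1)\cdots v_p(\xi_p).
\]
We apply this notation to vectors entrywise.
For $Q\subseteq[p]$ we abbreviate $Df[(v_j)_{j\in Q}]$ by $D_Qf$, with $D_\emptyset f=f$.
Iterating the product rule and the chain rule gives, in every characteristic,
\begin{align}
D_Q(fg)&=\sum_{R\subseteq Q}D_Rf\cdot D_{Q\setminus R}\,g,\label{eq:product}\\
D_Q\bigl(W(\rho)\bigr)&=\sum_{\{Q_1,\dots,Q_k\}}W^{(k)}(\rho)\,[D_{Q_1}\rho,\dots,D_{Q_k}\rho].\label{eq:chain}
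\end{align}
The second sum ranges over the partitions of $Q$.
Here $\rho\in\LL^s$, the function $W$ is rational in $s$ new variables and defined at $\rho$, and $W^{(k)}$ is the symmetric multilinear form of its partial derivatives of order $k$ in these variables.
We allow $W$ to depend also on inputs at which all $v_j$ vanish.

A space $U$ of directions is \emph{invisible at time $t$} if $D\rho_t[v]=0$ for all $v\in U$.
By the chain rule, it then remains invisible until an input in its support has been read.

\paragraph*{Three Observations.}
The first observation says that every large set is spread over many blocks.

\begin{proposition}\label{prop:split}
Let $k\ge2$ and $X\subseteq\{0,\dots,2^H-1\}$, and suppose that $\mu=|X|/(k(H+2))\ge1$.
Then there are $k$ disjoint blocks that each contain more than $\mu$ elements of $X$.
They lie inside every block that contains $X$.
\end{proposition}

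\begin{proof}
Call a block \emph{heavy} if it contains more than $\mu$ elements of $X$, and \emph{light} otherwise.
The block of height $H$ is heavy and singletons are light.
Let $k'$ be the number of minimal heavy blocks.
These are disjoint, and each contains at most $2\mu$ elements of $X$.
Any other element of $X$ lies in a light block whose sibling is heavy.
Every heavy block contains a minimal one, so at most $k'H$ heavy blocks have a sibling.
Hence $|X|\le k'(H+2)\mu$, that is, $k'\ge k$.
Finally, a block containing $X$ meets all of these $k'\ge2$ disjoint blocks. It is thus contained in none of them and contains each of them.
\end{proof}

The second observation will supply invisible spaces.

\begin{proposition}\label{prop:pivot}
Let $\Lambda$ be a linear map of rank less than $M$ on $E_1\oplus\dots\oplus E_M$.
For some $k\in[M]$, there is a subspace $U\subseteq\ker\Lambda\cap(E_k\oplus\dots\oplus E_M)$ that projects isomorphically onto $E_k$.
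\end{proposition}

\begin{proof}
The spaces $V_k=\Lambda(E_k\oplus\dots\oplus E_M)$ form a descending chain with $\dim V_1<M$ and $V_{M+1}=0$.
So $V_k=V_{k+1}$ for some $k$.
For each vector $e$ in a basis of $E_k$, choose $e'\in E_{k+1}\oplus\dots\oplus E_M$ with $\Lambda e'=\Lambda e$.
Let $U$ be spanned by the differences $e-e'$.
\end{proof}

The third observation shows how invisible spaces restrict the output.
For a set $\Gamma$ of inputs, let $\nabla_\Gamma f\in\LL^\Gamma$ be the vector of partial derivatives of $f$ with respect to $\Gamma$.

\begin{proposition}\label{prop:count}
Suppose that a program with $s\ge2$ registers computes $\Phi_1,\dots,\Phi_n$.
Let $\Gamma$ be a set of inputs, and let $U_1,\dots,U_p$ be $n$-dimensional spaces of directions.
Assume that all reads of $\Gamma$ lie in at most $r$ disjoint time intervals, and that for each of these intervals
\begin{enumerate}
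\item no input in the support of any $U_j$ is read during the interval, and
\item some $U_j$ is invisible at the first time of the interval.
\end{enumerate}
Then the vectors $D(\nabla_\Gamma\Phi_e)[v_1,\dots,v_p]$ with $e\in[n]$ and $v_j\in U_j$ span a space of dimension at most $2rs^{3/2}(n+\sqrt s)^{p-1}$ over $\LL$.
\end{proposition}

\begin{proof}
Consider one of the intervals, and let $\rho$ be the register contents at its start.
The contents at its end are $\Psi_1(\rho),\dots,\Psi_s(\rho)$, where each $\Psi_k$ is a rational function of the initial contents and of the inputs read during the interval.
These functions and their derivatives are defined at $\rho$ because the program never divides by zero.
Let $W_k$ be the vector of partial derivatives of $\Psi_k$ with respect to $\Gamma$, taken with the initial contents held fixed.

We follow the $\LL$-span of the gradients $\nabla_\Gamma$ of all registers through the computation.
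It is initially zero and cannot grow outside the intervals.
Across the interval above, the chain rule shows that it gains at most the generators $W_1(\rho),\dots,W_s(\rho)$.
Thus every $\nabla_\Gamma\Phi_e$ is a linear combination of the same $rs$ or fewer vectors of the form $W(\rho)$.
By~\eqref{eq:product}, the vectors in the statement lie in the span of the vectors $D_Q(W(\rho))$, taken over these $W(\rho)$, all $Q\subseteq[p]$, and all $v_j\in U_j$.

Fix $W(\rho)$, and let $U_{j_0}$ be invisible at the start of its interval.
Consider a term of~\eqref{eq:chain}.
Let $P$ be the set of indices that form singleton classes of the partition, and let $d\le(p-|P|)/2$ be the number of other classes.
If $j_0\in P$, the term is zero.
Otherwise it is a value of a multilinear map on $\prod_{j\in P}U_j\times(\LL^s)^d$ that depends only on $P$ and $d$.
The values of this map span at most $n^{|P|}s^d$ dimensions.
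So $W(\rho)$ contributes at most
\[
\sum_{P\subseteq[p]\setminus\{j_0\}}n^{|P|}\sum_{0\le d\le(p-|P|)/2}s^d
\le\sum_{P\subseteq[p]\setminus\{j_0\}}2n^{|P|}s^{(p-|P|)/2}
=2\sqrt s\,(n+\sqrt s)^{p-1}
\]
dimensions. Multiplying by $rs$ gives the bound.
\end{proof}

\section{\Fixed{} is Impossible}\label{sec:fixed}

We now construct fixed matrices that cannot be transposed within the same time and space.
The fast program writes a table into the first part of its output and fills the rest with sums of table entries.
The transposed program has no room for this table.

\begin{theorem}\label{thm:fixed}
For every field $\F$ and every $0<\varepsilon\le1/2$, there are matrices $A\in\F^{m\times n}$ with $m$ arbitrarily large and $n\le m^\varepsilon$ that have the following properties.
A linear program computes $Ay$ in time $O(m)$ with one auxiliary register.
Every program that computes $A\tr z$ in auxiliary space at most $m^{1-\varepsilon}$ takes time $\Omega(m\log m/\log\log m)$, where the constant depends on $\varepsilon$.
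\end{theorem}

\begin{proof}
Fix an integer $C>1/\varepsilon$, let $n$ be large, and set
\[
w=2n^{C-1},\qquad d=\lceil8\log(wn)\rceil,\qquad q=\lceil wn/d\rceil,\qquad m=w+dq.
\]
Then $wn\le m\le2wn$, so $m=\Theta(n^C)$ and $n\le m^\varepsilon$.

\medskip\noindent\emph{The construction.}
We first show that there is a matrix $B\in\{0,1\}^{q\times w}$ with at most $2dq$ ones in which any $w$ rows have rank at least $w/2$ over $\F$.
Let each entry be $1$ independently with probability $d/w\le1/2$.
By Markov's inequality, the bound on the number of ones holds with probability at least $1/2$.
In a subspace of dimension at most $w/2$, some $w/2$ coordinates determine the others.
A random row therefore lies in a given such subspace with probability at most $(1-d/w)^{w/2}\le e^{-d/2}$.
If $w$ rows have rank less than $w/2$, then half of them lie in the span of the other half.
By a union bound, this happens with probability at most $q^we^{-dw/4}\le q^{-w}<1/2$.
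Hence $B$ exists, and we fix it.

For $G\in\{0,1\}^{w\times n}$, let $A_G$ be the $m\times n$ matrix consisting of $G$ on top of $d$ copies of $BG$.
To compute $A_Gy$, accumulate $Gy$ in the first $w$ output registers, using the auxiliary register for the reads.
Then obtain $BGy$ by adding up these registers, and copy it $d-1$ times.
This takes at most $2wn+3dq=O(m)$ instructions.

It remains to choose $G$. Set
\[
s=\Bigl\lfloor\frac{w}{\log^2m}\Bigr\rfloor,\qquad
\kappa=\lceil\log^3m\rceil,\qquad
r=\Bigl\lfloor\frac{\log n}{5\log\log m}\Bigr\rfloor,\qquad
\ell=\Bigl\lfloor\frac{rdq}{2\kappa}\Bigr\rfloor .
\]
Call $G$ \emph{easy} if some program computes $A_G\tr z$ with at most $s$ registers and at most $\kappa\ell$ instructions.
For large $n$ we have $s\ge m^{1-\varepsilon}+n$ and $\kappa\ell=\Theta(m\log m/\log\log m)$.
It thus suffices to show that some $G$ is not easy.

\medskip\noindent\emph{Many inputs share few segments.}
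Let $G$ be easy. Pad its program to exactly $s$ registers and $\kappa\ell$ instructions, and divide it into $\kappa$ segments of length $\ell$.
Each row of $B$ corresponds to $d$ entries of $z$, one for each copy of $BG$.
Among these, choose an entry that is read least often as the \emph{representative} of the row.
The representatives are read at most $\kappa\ell/d\le rq/2$ times in total, so at least $q/2$ of them are read at most $r$ times.
Assign to each of these an $r$-tuple of segments containing all of its reads.
There are $\kappa^r\le(\log m)^{4r}\le n^{4/5}$ tuples, and $q/(2n^{4/5})\ge w$.
Consequently, there is a set $I$ of $w$ rows whose representatives are read only within the same $r$ or fewer segments.
Let $B_I$ be the submatrix of $B$ formed by these rows.
The Jacobian of the output with respect to their representatives is $(B_IG)\tr$.

\medskip\noindent\emph{A short description of the Jacobian.}
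Let $Z_t\in\LL^{s\times w}$ be the Jacobian of the registers after instruction $t$ with respect to the same $w$ inputs.
Reading one of them replaces a row of this matrix by a unit vector.
Every other instruction replaces a row by a linear combination of two rows, with two (possibly zero) \emph{coefficients} in $\LL$.
The \emph{shape} of an instruction specifies this operation apart from the coefficients.
There are at most $sw+s^3\le m^3$ shapes.

We can write $Z_t=E_tZ_{t-1}+N_t$ with $Z_0=0$.
Here $N_t$ contains the unit vector if one of the $w$ inputs is read at time $t$, and is zero otherwise.
Unrolling the recurrence and grouping its terms by segments yields
\[
(B_IG)\tr=\sum_JP_JW_J,
\qquad
W_J=\sum_{t\in J}E_{\max J}\cdots E_{t+1}N_t,
\]
where $J$ ranges over the chosen segments and $P_J\in\LL^{n\times s}$ accounts for all instructions after $J$.
We regard the entries of the matrices $P_J$ and the coefficients in the chosen segments as unknowns.
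There are at most $\nu=r(ns+2\ell)$ of them.
Thus $B_IG$ lies in the image of a polynomial map $\psi\colon\LL^\nu\to\LL^{w\times n}$ of degree at most $\ell+1$.
This map is determined by a sequence of at most $r\ell$ shapes, so there are at most $m^{3r\ell+1}$ possibilities for it.

\medskip\noindent\emph{Counting.}
There are at most $m^w$ choices for $I$. Fix $I$ and $\psi$.
Choose a set $R$ of $w/2$ linearly independent columns of $B_I$, and fix the rows of $G$ with indices outside $R$ in one of $2^{wn/2}$ ways.
The remaining $wn/2$ entries of $G$ are affine functions of $B_IG$.
They are therefore the values, at some point of $\LL^\nu$, of fixed polynomials of degree at most $\ell+1\le m$.
Since they lie in $\{0,1\}$, they are determined by the zero pattern at that point.
By~\eqref{eq:rbg}, this leaves at most $m^{2\nu}$ possibilities.
The fraction of easy matrices is hence at most
\[
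m^{w+3r\ell+1+2\nu}\cdot2^{-wn/2}.
\]
As $r=o(\log m)$, each of $w\le m/n$, $r\ell\le r^2m/\log^3m$, and $rns\le rm/\log^2m$ is $o(m/\log m)$.
The fraction is thus at most $2^{o(m)-m/4}$, which is less than $1$ for large $n$.
\end{proof}

\section{\Param{} is Impossible}\label{sec:param}

We turn to parametrized matrices, where transposition fails for a second reason that has nothing to do with access to the output.
We use sums over blocks at $H$ different scales.
In the product with $A$, all of these sums run from left to right.
In the product with $A\tr$, sums running in opposite directions have to be multiplied.

\begin{theorem}\label{thm:param}
Let $\F$ be any field, let $n$ be sufficiently large, let $H$ be an integer with $34\log n\le H\le n^{1/10}$, and put $m=nH2^H$.
There are explicit parametrized matrices $A_1$ of format $m\times n$ and $A_2$ of format $n\times n$, each with $O(m)$ parameters, such that the following holds for $A\in\{A_1,A_2\}$.
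\begin{enumerate}
\item A division-free program that never uses an output register as an operand computes $Ay$ in time $O(m)$ and auxiliary space $O(nH)=O(n^{11/10})$.
\item Every program that computes $A\tr z$ in space at most $n^{5/4}$ takes time $\Omega(mH/\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We call the elements of $\{0,\dots,2^H-1\}$ \emph{positions}, and we write $I_h(i)$ for the block of height $h$ containing position $i$.
Let $b=nH$.
Each position $i$ has three groups of $b$ variables, whose sums we denote by $x_i$, $g_i$, and $z_i$.
It also has vectors $a_{i,1},\dots,a_{i,H}$ and $c_{i,0},c_{i,1},\dots,c_{i,H}$, each consisting of $n$ further variables.
For $h\in[H]$, define
\[
\pi_{i,h}=1+\sum_{\substack{u\in I_h(i)\\u<i}}x_u\ip{a_{u,h}}{c_{i,h}},
\qquad\text{and let}\qquad
\lambda_i=\sum_{h\in[H]}\ \sum_{\substack{u\in I_h(i)\\u>i}}z_u\ip{a_{u,h}}{c_{i,h}}.
\]
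Our hard function is the vector of $n$ polynomials
\[
\Phi=\sum_i g_i\,\lambda_i\Bigl(\prod_{h\in[H]}\pi_{i,h}\Bigr)c_{i,0}.
\]
It is linear in the vector $z$ formed by the $m$ summands of the $z_i$.
We define $A_1$ by $A_1\tr z=\Phi$, with all other variables as parameters.
The matrix $A_2$ has first row $\Phi\tr$ and is zero elsewhere, and all of the above variables are its parameters.

\medskip\noindent\emph{The fast program.}
Put $\omega_i=g_i\ip{c_{i,0}}{y}\prod_h\pi_{i,h}$, so that $\ip{\Phi}{y}=\sum_i\omega_i\lambda_i$.
The $b$ entries of $A_1y$ that belong to position $u$ are all equal to
\begin{equation}\label{eq:forward}
\sum_{h\in[H]}\Bigl\langle a_{u,h},\sum_{i\in I_h(u),\,i<u}\omega_ic_{i,h}\Bigr\rangle .
\end{equation}
We visit the positions in increasing order.
For every $h$, we keep the sums of $x_ia_{i,h}$ and of $\omega_ic_{i,h}$ over the positions $i$ already visited in the current block of height $h$.
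This takes $2nH$ registers.
At position $u$, a total of $O(b)$ instructions suffices to compute $x_u$, $g_u$, $\omega_u$, and~\eqref{eq:forward}, to write $b$ outputs, and to update or reset the sums.
For $A_2$, we instead multiply~\eqref{eq:forward} by $z_u$ and add it to a running total, which we output at the end.
This proves the first statement.

\medskip\noindent\emph{Setting up the lower bound.}
The product of $A_2\tr$ with a vector is $\Phi$ times the first entry of that vector, and dividing by this entry takes $n+1$ instructions.
For both matrices it therefore suffices to rule out a program that computes $\Phi$ with $s=\lfloor n^{5/4}\rfloor>n$ registers in time $T'\le mH/(68\log n)$.
Suppose that such a program exists, and let $r=\lceil2T'/m\rceil$.
Since $H\ge34\log n$, we have $r\le H/(17\log n)$, and hence
\begin{equation}\label{eq:r}
1\le r\le n^{1/10}\qquad\text{and}\qquad2^H\ge n^{17r}.
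\end{equation}

From each of the three groups of a position $i$, choose a variable that is read least often.
We call these the \emph{representatives} of $x_i$, $g_i$, and $z_i$.
All representatives together are read at most $T'/b\le r2^H/2$ times.
So there is a set $X_0$ of at least $2^H/2$ positions whose three representatives are read at most $r$ times in total.
For $i\in X_0$, fix times $t_1(i)\le\dots\le t_r(i)$ in $[T']$ that include all of these reads.

We will find many positions $i$ and a few spaces of directions such that one of the spaces is invisible at each time $t_\ell(i)$.
Each space will act on a different factor of the $i$-th term of $\Phi$.
This will produce more independent derivatives than Proposition~\ref{prop:count} permits.

\medskip\noindent\emph{Witnesses and gadgets.}
Let $X$ be a set of positions, let $h\in[H]$, and let $U$ be a space of directions with an isomorphism $\alpha\colon U\to\LL^n$.
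We call $U$ an \emph{$x$-witness of height $h$ for $X$} if its support consists of representatives of sums $x_u$, and if
\[
D\pi_{i,h}[v]=\ip{\alpha(v)}{c_{i,h}}\qquad\text{and}\qquad D\pi_{i,h'}[v]=0\quad(h'\ne h)
\]
for all $i\in X$ and $v\in U$.
We call it a \emph{$z$-witness of height $h$ for $X$} if its support consists of representatives of sums $z_u$, and if $D\lambda_i[v]=\ip{\alpha(v)}{c_{i,h}}$ for all $i\in X$ and $v\in U$.
A witness for $X$ is also a witness for every subset of $X$.

A \emph{gadget} is a triple $(I,B,X')$, where $I$ is a block, $B$ and $X'$ are subsets of two disjoint blocks inside $I$, and $|B|=b$.
It is an \emph{$x$-gadget} if $B$ lies to the left of $X'$, and a \emph{$z$-gadget} otherwise.

\begin{claim}\label{cl:witness}
Let $(I_k,B_k,X_k)$ for $k\in[M']$ be $x$-gadgets, numbered in any order, whose blocks $I_k$ are disjoint.
Let $\mathcal T$ be a set of fewer than $M'/s$ times.
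For some $k$, there is an $x$-witness for $X_k$ that has the height of $I_k$, is supported on representatives of positions in $B_k\cup\dots\cup B_{M'}$, and is invisible at all times in $\mathcal T$.
The same holds for $z$-gadgets and $z$-witnesses.
\end{claim}

\begin{proof}[Proof of the claim]
Let $h_k$ be the height of $I_k$.
Identify $\LL^{B_k}$ with the directions supported on the representatives of $x_u$ (for $z$-gadgets, of $z_u$) with $u\in B_k$.
The map
\[
\LL^{B_k}\to(\LL^n)^H,\qquad v\mapsto\Bigl(\sum_{u\in B_k}v_ua_{u,h}\Bigr)_{h\in[H]},
\]
is an isomorphism, since its matrix is square and has distinct variables as entries.
Let $E_k$ be the subspace on which all components with $h\ne h_k$ vanish.
The remaining component is an isomorphism $\alpha_k\colon E_k\to\LL^n$.
The map $v\mapsto(D\rho_t[v])_{t\in\mathcal T}$ on $E_1\oplus\dots\oplus E_{M'}$ has rank less than $M'$.
Take $k$ and $U$ from Proposition~\ref{prop:pivot}, and let $\alpha$ be the projection onto $E_k$ followed by $\alpha_k$.
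Then $U$ has the required support and is invisible at the times in $\mathcal T$.

To see that $U$ is a witness, fix $i\in X_k$, $v\in U$, and $h\in[H]$.
Consider the sum over $u$ in the definition of $\pi_{i,h}$ (for $z$-gadgets, in the $h$-th term of $\lambda_i$).
Every $B_{k'}$ lies in a block that does not contain $i$.
It is therefore either contained in the range of this sum or disjoint from it.
In the first case, it contributes $\ip{\sum_{u\in B_{k'}}v_ua_{u,h}}{c_{i,h}}$ to the derivative, which is zero unless $h=h_{k'}$.
If $h=h_{k'}$, then $I_{k'}$ and $I_h(i)$ are intersecting blocks of the same height, so $i\in I_{k'}$ and $k'=k$.
Conversely, $B_k$ does lie in the range of the sum for $h=h_k$, where it contributes $\ip{\alpha(v)}{c_{i,h_k}}$.
\end{proof}

\medskip\noindent\emph{Finding the witnesses.}
The next claim is the core of the argument. Set
\[
M=rs+1\qquad\text{and}\qquad\delta=\frac{1}{6r^2M^3(H+2)^3}.
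\]
We have $M\le2n^{1.35}$ and $1/\delta=O(n^{4.55})$, so $\delta\ge n^{-5}$ for large $n$.

\begin{claim}\label{cl:select}
There are a set $X\subseteq X_0$ with $|X|\ge n^{7r}/2$ and witnesses $U_1,\dots,U_p$ for $X$ of pairwise distinct heights, where $p\le r+1$, with the following properties.
The space $U_p$ is a $z$-witness and the others are $x$-witnesses.
Each is supported on at most $Mb$ representatives of positions in $X_0$.
For all $i\in X$ and $\ell\in[r]$, some $U_j$ is invisible at time $t_\ell(i)$.
\end{claim}

\begin{proof}[Proof of the claim]
We maintain a set $X$, initially $X_0$, and a list of $x$-witnesses for $X$ of distinct heights, initially empty.
Whenever the list is nonempty, $X$ will lie in a block whose height is smaller than all heights in the list.
An index $\ell\in[r]$ is \emph{covered} if some listed witness is invisible at $t_\ell(i)$ for all $i\in X$.
An index $\ell\in[r-1]$ is \emph{cut} if there is an integer $\sigma$ with $t_\ell(i)\le\sigma<t_{\ell+1}(i)$ for all $i\in X$. We then call $\sigma$ a \emph{cutting time} for $\ell$.
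Both properties persist when $X$ shrinks.

Each step below replaces $X$ by a subset of size at least $\beta=\delta|X|$.
It cuts a new index, covers a new index, or ends the process.
There are thus at most $2r$ steps.
By~\eqref{eq:r}, we always have
\[
\beta\ge\delta^{2r}2^H/2\ge n^{7r}/2\ge b.
\]

\smallskip\noindent\emph{Case 1: for some uncut index $\ell$ and some integer $\sigma$, at least $\beta$ positions $i\in X$ satisfy $t_\ell(i)\le\sigma<t_{\ell+1}(i)$.}
We replace $X$ by the set of these positions. This cuts $\ell$.

\smallskip
From now on, assume that Case~1 does not apply.
For $\ell\in[r]$, let $\ell^*\le\ell$ be the smallest index such that none of $\ell^*,\dots,\ell-1$ is cut, and write $f_\ell(i)=t_{\ell^*}(i)$.
Let $\sigma_\ell$ be a cutting time for $\ell^*-1$, or $0$ if $\ell^*=1$.
Every $i\in X$ satisfies $\sigma_\ell<f_\ell(i)\le t_\ell(i)$, and none of its representatives is read strictly between $\sigma_\ell$ and $f_\ell(i)$.
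This gives the first of the following two facts, which hold for every integer $\tau$.
\begin{itemize}
\item[(a)] Suppose that a space is supported on representatives of positions $u\in X$ with $f_\ell(u)\ge\tau$, and that it is invisible at time $\sigma_\ell+1$. Then it is invisible at $t_\ell(i)$ for every $i\in X$ with $t_\ell(i)\le\tau$.
\item[(b)] At most $r\beta$ positions $i\in X$ satisfy $f_\ell(i)\le\tau<t_\ell(i)$.
\end{itemize}
For~(b), note that such a position satisfies $t_{\ell'}(i)\le\tau<t_{\ell'+1}(i)$ for some uncut index $\ell'$.

We now apply Proposition~\ref{prop:split} on three nested levels, each time to the part of $X$ in the current block.
We obtain $M$ disjoint \emph{outer} blocks.
Inside each outer block we obtain disjoint blocks $J_1,\dots,J_M$, numbered from left to right, and inside each $J_k$ we obtain two disjoint blocks.
Let $Y_k$ and $Z_k$ be the parts of $X$ in the left and the right one, respectively. Then
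\[
|Y_k|,\,|Z_k|>\frac{|X|}{2M^2(H+2)^3}=3r^2M\beta .
\]
The right-hand side is at least $1$, so the proposition does apply on every level.
By its last assertion, all of these blocks have smaller height than every listed witness.

Within an outer block, let $\tau_{\ell,k}$ be the $b$-th largest value of $f_\ell$ on $Y_k$, counted with multiplicity.
An \emph{inversion} of the outer block consists of an uncovered index $\ell$ and indices $k\le k'$ such that at least $\beta$ positions $i\in Z_{k'}$ satisfy $t_\ell(i)\le\tau_{\ell,k}$.

\smallskip\noindent\emph{Case 2: every outer block has an inversion.}
As $M=rs+1$, there are $s+1$ outer blocks with inversions for the same index $\ell$.
Each such block $I$ yields an $x$-gadget $(I,B,X')$ with a threshold $\tau=\tau_{\ell,k}$.
Here $B$ consists of $b$ positions of $Y_k$ with $f_\ell\ge\tau$, and $X'$ consists of the at least $\beta$ positions of $Z_{k'}$ with $t_\ell\le\tau$.
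Number these gadgets by nondecreasing threshold, and apply Claim~\ref{cl:witness} with $\mathcal T=\{\sigma_\ell+1\}$.
We obtain an $x$-witness for the set $X'$ of one gadget, say with threshold $\tau$.
Because of the numbering, all positions occurring in its support have $f_\ell\ge\tau$.
By~(a), it is invisible at $t_\ell(i)$ for all $i\in X'$.
We add it to the list and replace $X$ by $X'$. This covers $\ell$.
The condition on heights is maintained, since $X'$ lies in a block properly contained in the block of its gadget.

\smallskip\noindent\emph{Case 3: some outer block has no inversion.}
Within this block, define for $k\in[M]$
\begin{align*}
X_k&=\{i\in Y_k: t_\ell(i)\le\tau_{\ell,k}\text{ for all uncovered }\ell\},\\
Z'_k&=\{u\in Z_k: f_\ell(u)>\tau_{\ell,k'}\text{ for all uncovered }\ell\text{ and all }k'\le k\}.
\end{align*}
A position of $Y_k$ with $t_\ell>\tau_{\ell,k}$ either is one of fewer than $b$ positions with $f_\ell>\tau_{\ell,k}$ or is counted in~(b).
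Hence $|Y_k\setminus X_k|\le r(b+r\beta)\le2r^2\beta$.
A position of $Z_k$ with $f_\ell\le\tau_{\ell,k'}$ either has $t_\ell\le\tau_{\ell,k'}$ or is counted in~(b).
As there is no inversion, fewer than $\beta$ positions are of the first kind.
Hence $|Z_k\setminus Z'_k|\le rM(\beta+r\beta)\le2r^2M\beta$.
It follows that $X_k$ and $Z'_k$ both have at least $\beta\ge b$ elements.

Choose $B_k\subseteq Z'_k$ of size $b$, and apply Claim~\ref{cl:witness} to the $z$-gadgets $(J_k,B_k,X_k)$ with $\mathcal T=\{\sigma_\ell+1:\ell\in[r]\}$.
We obtain a $z$-witness for some $X_k$.
All positions occurring in its support lie in $B_k\cup\dots\cup B_M$, so they satisfy $f_\ell>\tau_{\ell,k}$ for every uncovered $\ell$.
By~(a), the witness is invisible at $t_\ell(i)$ for all $i\in X_k$ and all uncovered $\ell$.
Its height is smaller than all listed heights.
We append it to the list, replace $X$ by $X_k$, and stop.
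\end{proof}

\medskip\noindent\emph{The contradiction.}
Take $X$ and $U_1,\dots,U_p$ from Claim~\ref{cl:select}.
Let $h_j$ be the height of $U_j$, and let $\alpha_j$ be its isomorphism.
The inputs in the supports of the witnesses are read at most $r(r+1)Mb=O(n^{2.65})$ times.
Removing these times from $[T']$ leaves at most $n^3$ intervals.
Assign to each $i\in X$ an $r$-tuple of these intervals containing all reads of the representative of $g_i$.
At least $n^{4r}/2\ge n^{r+2}$ positions receive the same tuple.
Let $X^*$ consist of exactly $n^{p+1}$ of them, and let $\Gamma$ be the set of representatives of $g_i$ for $i\in X^*$.
Among the intervals in the common tuple, discard those without a read of $\Gamma$, and shorten the others so that they begin with such a read.
Each now begins at a time $t_\ell(i)$ with $i\in X$, at which some witness is invisible.
By Proposition~\ref{prop:count}, the vectors $D(\nabla_\Gamma\Phi_e)[v_1,\dots,v_p]$ span at most
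\begin{equation}\label{eq:upper}
2rs^{3/2}(n+\sqrt s)^{p-1}\le2n^{1/10+15/8}\,n^{p-1}(1+n^{-3/8})^r\le4n^{p+39/40}<n^{p+1}
\end{equation}
dimensions, provided that $n$ is large.

On the other hand, we can compute these vectors directly.
The derivative of $\Phi$ with respect to the representative of $g_i$ is $\lambda_i(\prod_h\pi_{i,h})c_{i,0}$.
Each $\pi_{i,h}$ is affine in the sums $x_u$ and does not depend on the sums $z_u$, and the reverse holds for $\lambda_i$.
By the definition of witnesses, only one term of the product rule survives.
In it, $v_j$ acts on $\pi_{i,h_j}$ for $j<p$, and $v_p$ acts on $\lambda_i$.
Choose each $v_j$ so that $\alpha_j(v_j)$ is the $e_j$-th unit vector.
The entry of $D(\nabla_\Gamma\Phi_e)[v_1,\dots,v_p]$ at $i\in X^*$ is then
\[
(c_{i,0})_e\prod_{j\in[p]}(c_{i,h_j})_{e_j}\ \cdot\prod_{h\in[H]\setminus\{h_1,\dots,h_{p-1}\}}\pi_{i,h}.
\]
These entries form a square matrix with rows indexed by $(e,e_1,\dots,e_p)\in[n]^{p+1}$ and columns indexed by $X^*$.
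The last product is nonzero and depends only on the column, so we may divide it out.
Since $0,h_1,\dots,h_p$ are distinct, the vectors $c_{i,0},c_{i,h_1},\dots,c_{i,h_p}$ consist of distinct variables.
Substituting a different tuple of unit vectors for each $i$ turns the matrix into a permutation matrix.
Its determinant is therefore nonzero, and its rank is $n^{p+1}$.
This contradicts~\eqref{eq:upper} and proves the theorem.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We complement the lower bounds with two algorithms.
The first shows that the time bound in Theorem~\ref{thm:fixed} is within a factor $O(\log\log m)$ of the truth for the matrices constructed there.

\begin{proposition}
For the matrices $A_G$ of Section~\ref{sec:fixed}, the product $A_G\tr z$ can be computed in time $O(m\log m)$ with two auxiliary registers.
\end{proposition}

\begin{proof}
Split $z$ into $z^{(0)},\dots,z^{(d)}$ according to the $d+1$ parts of $A_G$.
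Then $A_G\tr z=G\tr u$ for $u=z^{(0)}+B\tr(z^{(1)}+\dots+z^{(d)})$.
Compute the entries of $u$ one at a time, and add each to the outputs selected by the corresponding row of $G$.
Every nonzero entry of $B$ causes $d$ reads, so the time is $O(wn+d^2q)=O(m\log m)$.
\end{proof}

The second algorithm applies to all parametrized matrices.
It is not new: it combines reverse differentiation~\cite{BS83} with the checkpointing of Bennett~\cite{Bennett89} and Griewank~\cite{Griewank92}.
We include the argument to obtain the bounds in our model.

\begin{proposition}\label{prop:checkpoint}
Suppose that a program computes $A(\theta)y$ in time $T$ and uses $S\ge1$ registers as operands.
Assume that it is division-free or that $\F$ is infinite.
Let $\gamma\ge2$ be an integer and let $k=1+\lceil\log T/\log\gamma\rceil$.
Then $A(\theta)\tr z$ can be computed in time $O(kT)$ and auxiliary space $O(k\gamma S)$.
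\end{proposition}

\begin{proof}
The vector $A(\theta)\tr z$ is the gradient of $\ip{z}{A(\theta)y}$ with respect to $y$, at any point.
Choose a point of $\F^n$ at which no divisor of the program vanishes identically in $\theta$.
Reverse differentiation processes the instructions from last to first and maintains the derivative of $\ip{z}{A(\theta)y}$ with respect to each of the $S$ registers.
An output register that is never an operand needs no storage, since only its final assignment matters and the corresponding derivative is an entry of $z$.
At a read of $y_e$, the derivative for the target register is added to the $e$-th output.
Each instruction is processed in constant time once the values of its operands are known.

We supply these values recursively.
Consider a stretch of at most $S\gamma^j$ instructions whose initial register contents are stored.
If $j=0$, we run the stretch, record all operands in $O(S)$ registers, and process it backwards.
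If $j>0$, we run it once and store the register contents after every $S\gamma^{j-1}$ instructions.
We then treat the at most $\gamma$ resulting pieces recursively, from last to first.
There are at most $k$ levels, and each occupies $O(\gamma S)$ registers at a time.
A level comprises at most $T/S+1$ stretches, so it takes time $O(T+S)=O(T)$, including all copying.
\end{proof}

Together with Theorem~\ref{thm:param}, this determines the worst-case cost of transposition.
In the following statement, space includes the output registers.

\begin{corollary}\label{cor:tight}
Let $T$ be sufficiently large, and let $c$ be an integer with $\log^2T\le c\le T^{1/300}$.
If a division-free program multiplies a vector by a square parametrized matrix in time at most $T$ and space $S$, then the transposed product can be computed in time $O(T\log T/\log c)$ and space $O(cS)$.
For some such program, the transposed product requires time $\Omega(T\log T/\log c)$ in space $O(cS)$.
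\end{corollary}

\begin{proof}
For the upper bound, apply Proposition~\ref{prop:checkpoint} with $\gamma=\lceil\sqrt c\,\rceil$.
Then $k=O(\log T/\log c)=O(\sqrt c)$, so $k\gamma=O(c)$.

For the lower bound, let $n=c^7$.
Let $C$ be a constant such that the fast program for $A_2$ takes time at most $Cm$, and choose $H$ maximal with $CnH2^H\le T$.
Then $m=\Theta(T)$ and
\[
H=\log T-7\log c-O(\log\log T)\ge\tfrac{238}{300}\log T\ge34\log n .
\]
Moreover, $H\le\log T\le\sqrt c\le n^{1/10}$, so Theorem~\ref{thm:param} applies.
The fast program has space $S=O(nH)=O(c^{15/2})$, and thus $cS=O(c^{17/2})=o(n^{5/4})$.
In space $O(cS)$, the transposed product therefore takes time $\Omega(mH/\log n)=\Omega(T\log T/\log c)$.
\end{proof}

\section{Conclusion}

With read-only inputs, Kaltofen's problem has a negative answer for both fixed and parametrized matrices.
Several questions remain.
For square parametrized matrices in space $O(S)$, our lower bound is $\Omega(T\log T/\log\log T)$, and we do not know whether a polynomial slowdown can be forced.
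Theorem~\ref{thm:fixed} uses tall matrices and is not constructive, so it would be interesting to find fixed counterexamples that are square or explicit.
Our proofs also do not cover the model of Dumas and Grenet~\cite{DG24}, in which all inputs may be modified if they are restored afterwards.
Finally, our matrices were designed to be hard.
The results exclude a general transformation but leave room for time- and space-efficient transposes of particular maps, such as the middle product~\cite{GGR19}.

\end{document}
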